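\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Snm}{\mathbb{S}^{n-1}}
\newcommand{\dom}{\mathfrak{D}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\df}{\coloneqq}
\newcommand{\ex}[1]{\mu^{(#1)}_{1,\mathrm{ex}}}
\newcommand{\nrm}[1]{\Vert #1\Vert}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\ }
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

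\begin{document}

\title[The Hodge Laplacian on convex domains with convex holes]{Optimal lower bounds for the Hodge Laplacian on convex domains with convex holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a convex domain of diameter $D$ in $\RR^n$ with a convex hole at distance $R_c$ from its boundary. We prove that, in every degree, the smallest positive absolute eigenvalue of the Hodge Laplacian is at least $c(n)D^{-2}(R_c/D)$, and that the exponent $1$ of $R_c/D$ is optimal. The earlier bounds of Chakradhar and Nicolle-Guerini require a round hole and have exponents $11n-5$ and $5n^2-n-5$. We also determine the optimal dependence on the size of the hole, both for round and for general convex holes. For domains with several holes, we obtain bounds that do not depend on the number of holes and need no assumption on their arrangement. The optimal exponent remains $1$ for round holes and for the Neumann problem, and it equals $2$ for general convex holes and exact forms of degree $2,\dots,n-1$.
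\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a smooth bounded domain of $\RR^n$, the Hodge Laplacian $\Delta=d\delta+\delta d$ with absolute boundary conditions extends the Neumann Laplacian to differential forms. Its smallest eigenvalue on exact $p$-forms, denoted by $\ex{p}$, is the inverse square of the best constant in the $L^2$ estimate for the equation $d\theta=\om$. For $p=1$ it is the first positive Neumann eigenvalue. In higher degrees there is no general substitute for Cheeger's inequality, and geometric lower bounds are known only for particular classes of domains.

Convex domains form the best understood class. Guerini~\cite{Gue04} bounded their eigenvalues from below by a multiple of the inverse square of the diameter, and Savo~\cite{Sav11} gave two-sided estimates in terms of the axes of the John ellipsoid. Star-shaped domains and domains with shellable triangulations are treated in~\cite{Lic24,CLV25}.

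Chakradhar and Nicolle-Guerini~\cite{CN25} studied a convex domain of diameter $D$ from which a ball has been removed. They call the distance $R_c$ from the ball to the outer boundary the \emph{contact radius}. For the resulting domain $\dom$, they proved \cite[Theorem~1.1]{CN25} that
\begin{equation}\label{old}
\ex{1}(\dom)\ge \frac{c(n)}{D^2}\Big(\frac{R_c}{D}\Big)^{11n-5},\qquad
\ex{p}(\dom)\ge \frac{c(n)}{D^2}\Big(\frac{R_c}{D}\Big)^{5n^2-n-5}\quad(2\le p\le n-1).
\end{equation}
They also showed that the eigenvalue can tend to zero with $R_c$ \cite[Theorem~1.5]{CN25}. For a different operator, the Aharonov--Bohm Laplacian on planar annuli with convex boundary curves, Colbois and Savo~\cite{CS20} had found a sharp bound which is linear in the minimal width. In this article we find the optimal form of~\eqref{old}, and we allow any number of holes of any convex shape.

\head{Notation.}
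Throughout, $n\ge2$ and $p\in\{1,\dots,n-1\}$. The letters $c$ and $K$ stand for positive constants that depend only on $n$ and may change from line to line, and $a\asymp b$ means $cb\le a\le Kb$. We write
\[
\dom=\Om\setminus(H_1\cup\dots\cup H_m),
\]
where $\Om\subset\RR^n$ is a smooth bounded convex domain of diameter $D$, and the \emph{holes} $H_j\subset\Om$ are disjoint smooth convex bodies (compact, with non-empty interior). The largest diameter of a hole is $D_h$, and the contact radius is
\[
R_c\df\min\Big\{\min_j\dist(H_j,\pa\Om),\ \tfrac12\min_{i\ne j}\dist(H_i,H_j)\Big\}.
\]
We call $\dom$ \emph{annular} if $m=1$. For $t\ge1$, we set
\[
G_p(t)\df\int_1^{2t}s^{1-p}\,ds\asymp
\begin{cases} t&\text{if }p=1,\\ \log(2t)&\text{if }p=2,\\ 1&\text{if }p\ge3.\end{cases}
\]

Our main result is the following.

\begin{thm}\label{thm:main}
Every annular domain $\dom\subset\RR^n$ satisfies, for all $p\in\{1,\dots,n-1\}$,
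\begin{equation}\label{main}
\ex{p}(\dom)\ge \frac{c}{D^2}\,\frac{R_c}{D}.
\end{equation}
More precisely, the following bounds hold.
\begin{enumerate}
\item For an arbitrary convex hole,
\[
\ex{p}(\dom)\ge c\min\Big\{\frac1{D^2},\ \frac{R_c}{D_h^3\,G_p(D/D_h)}\Big\}.
\]
\item If the hole is a ball,
\[
\ex{p}(\dom)\ge c\min\Big\{\frac1{D^2},\ \frac{R_c}{D_h^3}\Big\}.
\]
\end{enumerate}
\end{thm}

\begin{remark}
The constants are independent of the shapes of $\Om$ and of the hole, either of which may be arbitrarily thin. As in \cite[Remark~1.2]{CN25}, the bound~\eqref{main} passes to the smallest positive absolute eigenvalue in each degree $0,\dots,n$. Indeed, the positive spectrum in degree $k$ consists of the exact spectra in degrees $k$ and $k+1$, and $\ex{n}$ is the first Dirichlet eigenvalue, which is at least $cD^{-2}$.
\end{remark}

Both parts of the theorem are optimal, up to the constant, over the whole range of the three parameters.

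\begin{thm}\label{thm:sharp}
Let $p\in\{1,\dots,n-1\}$ and $0<r,h\le L$. For each of the two parts of Theorem~\ref{thm:main}, there is an annular domain of the type considered in that part, with $D\asymp L$, $D_h\asymp h$ and $R_c\asymp r$, for which $\ex{p}$ is at most $K$ times the stated minimum. In particular, the exponent of $R_c/D$ in~\eqref{main} cannot be lowered, even for round holes.
\end{thm}

The proof of~\eqref{old} in~\cite{CN25} glues local primitives along a fine cover, following Chanillo and Treves~\cite{CT97}. We instead continue the eigenform across the hole as a closed form, and then work on $\Om$. For functions and well-shaped holes this is a classical device; see Rauch and Taylor~\cite{RT75}. A thin hole admits no uniformly bounded continuation in $L^2$, but we show that it admits one in $W^{-1,2}$. This rests on a Poincar\'e lemma on the hole with $W^{1,2}(\RR^n)$ bounds that are independent of its shape. The link between $L^2$ estimates on an annulus and $W^{1,2}$ estimates on its hole comes from the theory of the $\bar\pa$-equation~\cite{CLS16,CH20}.

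We turn to several holes. For $m$ round holes, \cite[Theorems~1.6 and~5.3]{CN25} bound $\ex{p}$ under a convexity hypothesis on successive unions of Voronoi cells, with an exponent that grows linearly in $m$. Without that hypothesis, \cite[Theorem~5.1]{CN25} in general bounds only a higher eigenvalue. We remove both the hypothesis and the dependence on $m$.

\begin{thm}\label{thm:many}
Let $\dom$ have any finite number of holes.
\begin{enumerate}
\item If the holes are balls of radii at most $R_h$, then for $p\in\{1,\dots,n-1\}$,
\[
\ex{p}(\dom)\ge\min\Big\{\frac12,\frac{n-p}{n}\Big\}\Big(1-\Big(\frac{R_h}{R_h+R_c}\Big)^{n}\Big)\,\ex{p}(\Om)\ge\frac{c}{D^2}\,\frac{R_c}{D}.
\]
\item For arbitrary convex holes and $p\in\{2,\dots,n-1\}$,
\[
\ex{p}(\dom)\ge\frac{c}{D^2}\min\Big\{1,\frac{R_c}{D_h}\Big\}^2\ge\frac{c}{D^2}\Big(\frac{R_c}{D}\Big)^2.
\]
\item For arbitrary convex holes and $p=1$,
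\[
\ex{1}(\dom)\ge\frac{c}{D^2}\,\frac{R_c}{D}.
\]
\end{enumerate}
\end{thm}

By Theorem~\ref{thm:sharp}, the exponent of $R_c/D$ is optimal in parts (1) and (3). The larger exponent in part (2) is optimal as well.

\begin{thm}\label{thm:sharpmany}
Let $n\ge3$ and $p\in\{2,\dots,n-1\}$. For every $\eps\in(0,\frac1{10})$, there is a convex domain with convex holes such that $D\asymp1$, $R_c\asymp\eps$ and $\ex{p}\le K\eps^2$.
\end{thm}

Section~\ref{sec:prelim} collects the variational principle and three estimates for convex sets. Theorem~\ref{thm:main} is proved in Section~\ref{sec:one}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:examples}. Section~\ref{sec:many} contains the proofs of Theorems~\ref{thm:many} and~\ref{thm:sharpmany}.

\section{Preliminaries}\label{sec:prelim}

We denote by $B_r$ the open ball of radius $r$ about the origin, by $|U|$ the measure of $U$, and by $i_V$ the interior product with $V$. The $L^2$ norm and inner product on $U$ are $\nrm{\cdot}_U$ and $\langle\cdot,\cdot\rangle_U$, and we omit $U$ when it is the domain of definition. Exterior derivatives are taken in the sense of distributions. A \emph{primitive} of $\om$ is an $L^2$ form $\theta$ with $d\theta=\om$.

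For a smooth bounded domain $U$, put $P(U)\df\ex{p}(U)^{-1/2}$. The Hodge decomposition gives
\begin{equation}\label{var}
P(U)=\max_{\om}\ \min_{d\theta=\om}\ \frac{\nrm{\theta}}{\nrm{\om}},
\end{equation}
where $\om$ ranges over the non-zero $L^2$ $p$-forms that have a primitive; see~\cite{Dod82}, \cite{Sch95} and \cite[Section~2]{CN25}. The maximum is attained by a first exact eigenform, which is smooth on $\overline U$. Whenever $\om$ is smooth on $\overline U$, so is its primitive of least norm. Thus, to bound $\ex{p}$ from below, it is enough to find one small primitive of a first exact eigenform.

On convex sets we use the averaged homotopy operator of~\cite{IL93,CT97}.

\begin{lem}\label{lem:J}
Let $U$ be an open convex set of diameter $D$. For an $L^2$ $p$-form $\xi$ on $U$, set
\[
\cJ\xi(x)\df\frac1{|U|}\int_U\int_0^1t^{p-1}\,i_{x-y}\,\xi\big(tx+(1-t)y\big)\,dt\,dy.
\]
Then $\nrm{\cJ\xi}\le2^{n/2}D\nrm{\xi}$, and $d\cJ\xi=\xi$ if $\xi$ is closed. In particular, $P(\Om)\le KD$.
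\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
\nrm{\cJ\xi}^2\le\frac{D^2}{|U|}\int_0^1\int_U\int_U|\xi(tx+(1-t)y)|^2\,dx\,dy\,dt.
\]
Integrating first in $x$ when $t\ge\frac12$, and first in $y$ when $t<\frac12$, gives the bound. For smooth closed forms, the identity is the Poincar\'e lemma. These are dense among closed $L^2$ forms, by dilation and mollification.
\end{proof}

The \emph{collar of width $\eps$} of a convex body $H$ is the set $\{0<\dist(\cdot,H)<\eps\}$.

\begin{lem}\label{lem:collar}
If $S$ is the collar of width $\eps$ of a convex body, then $\nrm{\varphi}_S^2\le K\eps\nrm{\varphi}\nrm{\nabla\varphi}$ for every compactly supported Lipschitz form $\varphi$ on $\RR^n$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the boundary of a convex body, with unit normal $\nu$. Almost every line parallel to the $x_i$-axis meets $\Sigma$ at most twice, and on such a line $\sup|\varphi|^2\le\int|\varphi||\pa_i\varphi|\,dx_i$. Hence
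\[
\int_\Sigma|\varphi|^2\le\sum_i\int_\Sigma|\varphi|^2|\nu_i|\le2\sum_i\nrm{\varphi}\nrm{\pa_i\varphi}.
\]
Apply this to the level sets of the distance function and use the coarea formula.
\end{proof}

The function $G_p$ enters through a Hardy inequality. Its proof combines Reilly's formula with a vector field identity, in the spirit of~\cite{Sav11}.

\begin{lem}\label{lem:hardy}
Suppose that $0\in\Om$ and $D\ge1$. If $\psi\in W^{1,2}(\Om)$ is a closed $p$-form whose normal part vanishes on $\pa\Om$, then
\[
\nrm{\psi}^2_{\Om\cap B_3}\le36\,G_p(D)\,\nrm{\delta\psi}^2 .
\]
\end{lem}

\begin{proof}
Since $\Om$ is convex, the boundary term in the Reilly formula for forms with vanishing normal part~\cite{RS11,Sch95} is non-negative. Thus $\nrm{\nabla\psi}^2\le\nrm{d\psi}^2+\nrm{\delta\psi}^2=\nrm{\delta\psi}^2$.

With $r=|x|$, consider the Lipschitz vector field $V=g(r)\pa_r$, where
\[
g(r)\df r^{1-p}\Big(\int_r^{6D}s^{1-p}\,ds\Big)^{-1}\quad(3\le r\le3D),\qquad
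g(r)\df\frac{r}{9G_p(D)}\quad(r\le3).
\]
Cartan's formula reads $d\,i_V\psi=\nabla_V\psi+A\psi$, where $A$ is symmetric and its eigenvalues are the sums of $p$ eigenvalues of $\nabla V$. These sums are $pg/r$ and $g'+(p-1)g/r$. Let $w$ be the smaller of the two.

We have $G_p(1)\ge\int_1^2(2-s)^{p-1}ds=1/p$. Since $\int_r^{2r}s^{1-p}ds=r^{2-p}G_p(1)$, it follows that $rg\le p$ on $[0,3D]$, that is, $pg/r\ge g^2$. For $r>3$ we have $g'+(p-1)g/r=g^2$, and for $r<3$ both sums equal $p/(9G_p(D))$. Therefore $w\ge|V|^2$ almost everywhere. Green's formula gives
\[
\int_\Om w|\psi|^2\le\langle A\psi,\psi\rangle=\langle i_V\psi,\delta\psi\rangle-\langle\nabla_V\psi,\psi\rangle\le2\Big(\int_\Om w|\psi|^2\Big)^{1/2}\nrm{\delta\psi}.
\]
So $\int_\Om w|\psi|^2\le4\nrm{\delta\psi}^2$, and we restrict the integral to $B_3$.
\end{proof}

\section{Lower bounds for convex domains with one hole}\label{sec:one}

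The proof of Theorem~\ref{thm:main} has three stages. We first fill the hole with a form having distributional coefficients, which gives~\eqref{main}. To obtain part (1), we use this construction only near the hole, and treat the rest of the domain with Lemma~\ref{lem:hardy}. Part (2) requires a further observation: if $\Om$ extends far on two opposite sides of a ball, then $\pa\Om$ can be close to that ball only along a narrow band.

We begin with a Poincar\'e lemma on the hole. It is essential that the norms in it are taken over all of $\RR^n$.

\begin{lem}\label{lem:T}
Let $H$ be a convex body of diameter at most $D_h$, and let $1\le k\le n$. There is a linear map $T$, from smooth compactly supported $k$-forms on $\RR^n$ to Lipschitz compactly supported $(k-1)$-forms on $\RR^n$, with the following properties.
\begin{enumerate}
\item[(a)] The restriction of $T\psi$ to $H$ is smooth, and it vanishes if $\psi$ vanishes on $H$. If $\psi$ is closed, then $dT\psi=\psi$ on $H$.
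\item[(b)] $\nrm{T\psi}\le KD_h\nrm{\psi}$ and $\nrm{\nabla T\psi}\le K(D_h\nrm{\nabla\psi}+\nrm{\psi})$.
\end{enumerate}
\end{lem}

\begin{proof}
By John's theorem, there are Cartesian coordinates and a box $Q=\prod_i[-a_i,a_i]$ such that $Q\subset H\subset NQ$, where $N=n^{3/2}$. Let $\mathrm{pr}$ be the nearest point projection onto $NQ$. For $t\in(0,1)$ and $y\in Q$, define
\[
F_{t,y}(x)\df x+(1-t)\big(y-\mathrm{pr}(x)\big).
\]
This map acts on each coordinate separately, with slope $t$ on $[-Na_i,Na_i]$ and slope $1$ elsewhere. In particular, it is $1$-Lipschitz. We claim that
\begin{equation}\label{density}
\frac1{|Q|}\int_Q\int_{\RR^n}g(F_{t,y}(x))\,dx\,dy\le(N+2)^n\int_{\RR^n}g\qquad\text{for all measurable }g\ge0.
\end{equation}
By Fubini's theorem and scaling, it suffices to prove this in one variable, with $a_i=1$ and constant $N+2$. The region $|x|>N$ contributes at most $\int g$. The region $|x|\le N$ contributes at most $t^{-1}\int g$ if we integrate first in $x$, and at most $N(1-t)^{-1}\int g$ if we integrate first in $y$. The smaller of these two factors is at most $N+1$, which proves~\eqref{density}.

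Choose a smooth cutoff $\kappa$, equal to $1$ on $\overline B_{D_h}\supset H$ and supported in $B_{2D_h}$, with $|\nabla\kappa|\le K/D_h$. Set
\[
T\psi(x)\df\frac{\kappa(x)}{|Q|}\int_Q\int_0^1t^{k-1}\,i_{x-y}\,\psi\big(F_{t,y}(x)\big)\,dt\,dy,
\]
where the coefficients of $\psi$ are evaluated at $F_{t,y}(x)$. For $x\in H$ we have $F_{t,y}(x)=tx+(1-t)y\in H$. On $H$, the operator $T$ is therefore an average of the usual homotopy operators centred at points of $Q$, and (a) follows. On the support of $\kappa$ we have $|x-y|\le3D_h$. So (b) follows by differentiating under the integral sign and applying the Cauchy--Schwarz inequality and~\eqref{density}.
\end{proof}

A $p$-form $\tau$ with distributional coefficients is determined by the numbers $\int\tau\wedge\psi$, where $\psi$ runs over the smooth compactly supported $(n-p)$-forms. For $s>0$ we put $\nrm{\psi}_{1,s}^2\df\nrm{\nabla\psi}_{\RR^n}^2+s^{-2}\nrm{\psi}_{\RR^n}^2$, and we write $\nrm{\cdot}_{-1,s}$ for the dual norm. A form defined outside the holes is always extended into them by zero.

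\begin{lem}\label{lem:fill}
Let $H$ be a smooth convex body of diameter at most $D_h$, let $0<\eps\le s\le D_h$, and let $S$ be the collar of $H$ of width $\eps$. Let $\om=d\theta$, where $\theta$ is a smooth $(p-1)$-form on $\overline S$. Then there is a distributional $p$-form $\tau$ supported in $H$ such that $\om+\tau$ is closed in $S\cup H$ and
\[
D_h^{-1}\nrm{\tau}_{-1,s}+\nrm{d\tau}_{-1,s}\le K\sqrt{s/\eps}\,\nrm{\om}_S.
\]
\end{lem}

\begin{proof}
Let $\chi\df(1-\dist(\cdot,H)/\eps)_+$. For a compactly supported Lipschitz $(n-p-1)$-form $\varphi$, Stokes' theorem gives
\[
\sigma(\varphi)\df(-1)^p\int_{\pa H}\om\wedge\varphi=-\int_S\om\wedge d(\chi\varphi).
\]
By Lemma~\ref{lem:collar} and the inequality $\nrm{\varphi}\nrm{\nabla\varphi}\le s\nrm{\varphi}_{1,s}^2$,
\begin{equation}\label{sigma}
|\sigma(\varphi)|\le K\nrm{\om}_S\big(\nrm{\nabla\varphi}+\eps^{-1}\nrm{\varphi}_S\big)\le K\sqrt{s/\eps}\,\nrm{\om}_S\nrm{\varphi}_{1,s}.
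\end{equation}
Take $T$ from Lemma~\ref{lem:T} with $k=n-p$, and define $\tau$ by
\[
\int\tau\wedge\psi\df\sigma(T\psi).
\]
By (a), $\tau$ is supported in $H$. Since $s\le D_h$, (b) gives $\nrm{T\psi}_{1,s}\le KD_h\nrm{\psi}_{1,s}$, and the bound on $\tau$ follows from~\eqref{sigma}.

If $\varphi$ is smooth, then $\varphi-Td\varphi$ is closed on $H$. As $\om$ is exact on the closed manifold $\pa H$, we get $\sigma(\varphi-Td\varphi)=0$, that is,
\[
\int\tau\wedge d\varphi=\sigma(\varphi).
\]
Together with~\eqref{sigma}, this bounds $d\tau$. If moreover $\varphi$ is supported in $S\cup H$, then $\sigma(\varphi)=-\int_S\om\wedge d\varphi$ by Stokes' theorem. Hence $\om+\tau$ is closed there.
\end{proof}

\begin{lem}\label{lem:solve}
Let $U$ be an open convex set of diameter at most $D$, let $E\subset U$ be compact, and let $\om$ be an $L^2$ $p$-form on $U\setminus E$. Suppose that $\om+\tau$ is closed in $U$ for some $\tau$ supported in $E$, with $\tau,d\tau\in W^{-1,2}(\RR^n)$. Then, for $0<s\le D$, the form $\om$ has a primitive on $U\setminus E$ of norm at most
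\[
KD\big(\nrm{\om}+s^{-1}\nrm{\tau}_{-1,s}+\nrm{d\tau}_{-1,s}\big).
\]
\end{lem}

\begin{proof}
On $\RR^n$, the Fourier multiplier $(\Delta+s^{-2})^{-1}$ commutes with $d$ and is an isometry from $\nrm{\cdot}_{-1,s}$ to $\nrm{\cdot}_{1,s}$. Put $u\df(\Delta+s^{-2})^{-1}\tau$, $\alpha\df\delta u$ and $\beta\df\delta du+s^{-2}u$. Then $\tau=d\alpha+\beta$, and
\[
\nrm{\alpha}\le\nrm{\tau}_{-1,s},\qquad\nrm{\beta}\le\nrm{d\tau}_{-1,s}+s^{-1}\nrm{\tau}_{-1,s}.
\]
The form $\om+\beta=(\om+\tau)-d\alpha$ is closed and square integrable on $U$. By Lemma~\ref{lem:J}, the form $\cJ(\om+\beta)+\alpha$ obeys the required bound. Its exterior derivative is $\om+\tau$, which equals $\om$ on $U\setminus E$.
\end{proof}

\head{Proof of~\eqref{main} and of Theorem~\ref{thm:main}(1).}
Let $\om$ be a first exact eigenform of $\dom=\Om\setminus H$ with $\nrm{\om}=1$. After scaling and translating, we may assume that $D_h=1$ and $0\in H$. Let $\eps\df\min\{R_c,1\}$, and take $\tau$ from Lemma~\ref{lem:fill} with $s=1$. Lemma~\ref{lem:solve} with $U=\Om$ gives $P(\dom)^2\le KD^2/\eps\le KD^3/R_c$, which is~\eqref{main}.

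For part (1), we apply Lemma~\ref{lem:solve} with $U=\Om\cap B_3$ instead. This gives a primitive $\theta_0$ of $\om$ on $\dom\cap B_3$ with $\nrm{\theta_0}\le K\eps^{-1/2}$. Fix a cutoff $\zeta\in C_c^\infty(B_3;[0,1])$ equal to $1$ on $B_2$. The form
\[
\om'\df\om-d(\zeta\theta_0)=(1-\zeta)\om-d\zeta\wedge\theta_0
\]
vanishes near $H$, so it is closed, and hence exact, on $\Om$. Let $\psi$ solve $\Delta\psi=\om'$ on $\Om$ with absolute boundary conditions. Then $\psi$ is exact, $d\delta\psi=\om'$, and $\nrm{\psi}\le P(\Om)\nrm{\delta\psi}$. By Lemma~\ref{lem:hardy},
\[
\nrm{\delta\psi}^2=\langle\om',\psi\rangle\le\nrm{\psi}+K\nrm{\theta_0}\nrm{\psi}_{\Om\cap B_3}\le\Big(P(\Om)+K\sqrt{G_p(D)/\eps}\Big)\nrm{\delta\psi}.
\]
Since $\delta\psi+\zeta\theta_0$ is a primitive of $\om$ and $G_p\ge1/p$, we conclude that
\[
P(\dom)\le P(\Om)+K\sqrt{G_p(D)/\eps}.
\]
Finally, $P(\Om)\le KD$, $G_p(D)\le2D^2$ and $1/\eps\le1+1/R_c$. Hence $P(\dom)^2\le K(D^2+G_p(D)/R_c)$, as required.\qed

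\medskip
A round hole can be filled in $L^2$, with an explicit constant.

\begin{lem}\label{lem:ball}
Let $S=\{R<|x|<R+\eps\}$ and $\om=d\theta$, where $\theta$ is a smooth $(p-1)$-form on $\overline S$. There is an $L^2$ $p$-form $\tau$ on $B_R$ such that $\om+\tau$ is closed in $B_{R+\eps}$ and
\[
\nrm{\om}_S^2\ge\lambda\big(\nrm{\om}_S^2+\nrm{\tau}^2\big),\qquad
\lambda\df\min\Big\{\frac12,\frac{n-p}n\Big\}\Big(1-\Big(\frac R{R+\eps}\Big)^n\Big)\ge\frac{\eps}{n(R+\eps)}.
\]
\end{lem}

\begin{proof}
Assume that $R=1$, and put $L=1+\eps$. Let $\{\phi\}$ be an orthonormal eigenbasis of the coexact $(p-1)$-forms on $\Snm$; for $p=1$ these are the non-constant spherical harmonics. By~\cite{IT78}, the eigenvalue of $\phi$ is $ab$, where $a=k+p-1$ and $b=k+n-p-1$ for some integer $k\ge1$. In polar coordinates, write $\theta=\theta_r+dr\wedge\eta_r$, so that $\om=d\theta_r+dr\wedge(\pa_r\theta_r-d\eta_r)$ with $d$ taken on $\Snm$. Put $f_\phi(r)\df\langle\theta_r,\phi\rangle_{\Snm}$. Since $d\eta_r$ is orthogonal to every $\phi$, Bessel's inequality gives
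\[
\nrm{\om}_S^2\ge\sum_\phi\int_1^L\Big(f_\phi'^2+\frac{ab}{r^2}f_\phi^2\Big)r^{n+1-2p}\,dr.
\]
For a given value $f_\phi(1)$, the integral is minimised by a multiple of $b(r/L)^a+a(r/L)^{-b}$. The minimum is $e_\phi f_\phi(1)^2$, where
\[
e_\phi=\frac{ab(1-q)}{a+bq},\qquad q\df L^{-a-b}\le L^{-n}.
\]
The forms $d(r^a\phi)$ are mutually orthogonal on $B_1$, with squared norms $a$. Define $\tau\df\sum_\phi f_\phi(1)\,d(r^a\phi)$. The pullbacks of the partial sums to $\Snm$ converge in $L^2$ to $d\theta_1$, which is the pullback of $\om$. So $\om+\tau$ is closed, by Stokes' theorem. Lastly,
\[
\frac{e_\phi}{e_\phi+a}=\frac{b}{a+b}(1-q)\ge\lambda,
\]
because $b/(a+b)$ lies between $(n-p)/n$ and $\frac12$. Thus $(1-\lambda)e_\phi\ge\lambda a$. Multiplying by $f_\phi(1)^2$ and summing gives $(1-\lambda)\nrm{\om}_S^2\ge\lambda\nrm{\tau}^2$.
\end{proof}

\head{Proof of Theorem~\ref{thm:main}(2).}
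Assume that the hole is $\overline B_1$, and put $\eps\df\min\{R_c,\frac12\}$. It suffices to show that $P(\dom)^2\le K(D^2+1/\eps)$. Let $\om$ be a first exact eigenform with $\nrm{\om}=1$. Among the $L^2$ forms $\tau$ on $B_1$ for which $\tilde\om\df\om+\tau$ is closed in $\Om$, take the one of least norm. By Lemma~\ref{lem:ball}, $\nrm{\tau}^2\le K/\eps$. Set
\[
\ell\df\sup\{|x|:x\in\Om,\ -x\in\Om\}\in[1,D],\qquad A\df\frac1{\ell\eps}+\frac1{\sqrt\eps},
\]
and fix a unit vector $e$ with $\pm\ell e\in\overline\Om$.

\step{Step 1: a cutoff function.}
For $v\in\Snm$, let $a(v)\df(|v\cdot e|-2/\ell)_+$ and $h(v)\df\eps+\frac12a(v)^2\le1$. We claim that $(1+h(v))v\in\overline\Om$. The support function of $\Om$ at a unit vector $u$ is at least $\max\{1+\eps,\ell|u\cdot e|\}$. If $|u\cdot e|\ge2/\ell$, this is at least $2\ge(1+h(v))\,u\cdot v$. Otherwise $|u-v|\ge a(v)$, so
\[
(1+h(v))\,u\cdot v\le\big(1+\eps+\tfrac12a(v)^2\big)\big(1-\tfrac12a(v)^2\big)\le1+\eps.
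\]
This proves the claim.

Define $\chi\df1$ on $B_1$, and $\chi(rv)\df(1-(r-1)/h(v))_+$ for $r\ge1$. This Lipschitz function vanishes outside $\Om\cap B_2$. Its gradient is at most $K/h(v)$ on the layer $1<r<1+h(v)$ and is zero elsewhere. The set $\{v:|v\cdot e|<t\}$ has measure at most $Kt$, so
\[
\nrm{\chi}^2+\nrm{\nabla\chi}^2\le K\int_{\Snm}\frac{dv}{h(v)}\le K\int_0^\infty\frac{dt}{\eps+\frac12(t-2/\ell)_+^2}\le KA.
\]

\step{Step 2: a weak bound on $\tau$.}
Let $\varphi$ be a smooth $p$-form on $\overline B_1$. As $p<n$, the Hodge Laplacian on $p$-forms on $B_1$ with relative boundary conditions is invertible. By elliptic regularity~\cite{Sch95} and Sobolev embedding, we may therefore write $\varphi=d\alpha+\delta\beta$, where $\alpha$ and $\beta$ are smooth, $\alpha$ pulls back to zero on $\Snm$, and $\nrm{\beta}_{C^1}\le K\nrm{\varphi}_{C^n}$. The extension of $d\alpha$ by zero is closed in $\Om$, so $\langle\tau,d\alpha\rangle=0$ by the minimality of $\tau$. Extend $\beta$ to $\RR^n$ with a comparable $C^1$ norm. Then $\chi\beta\in W_0^{1,2}(\Om)$, and hence $\langle\tilde\om,\delta(\chi\beta)\rangle_\Om=0$. It follows that
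\begin{equation}\label{weak}
|\langle\tau,\varphi\rangle_{B_1}|=|\langle\om,\delta(\chi\beta)\rangle_\dom|\le K\sqrt A\,\nrm{\varphi}_{C^n}.
\end{equation}

\step{Step 3: smoothing.}
Fix a probability density $\rho\in C_c^\infty(B_1)$. For an $L^2$ $p$-form $\xi$ on $\Om$, set
\[
\cM\xi(x)\df2^{-p}\int\xi\Big(\frac{x+y}2\Big)\rho(y)\,dy,\qquad
\cN\xi(x)\df\int\!\!\int_{1/2}^1t^{p-1}i_{x-y}\,\xi\big(tx+(1-t)y\big)\,dt\,\rho(y)\,dy.
\]
As in Lemma~\ref{lem:J}, we have $\nrm{\cM\xi}\le K\nrm{\xi}$ and $\nrm{\cN\xi}\le KD\nrm{\xi}$, and $\xi=\cM\xi+d\cN\xi$ when $\xi$ is closed. Hence $\cN\tilde\om+\cJ\cM\tilde\om$ is a primitive of $\tilde\om$, and
\begin{equation}\label{split}
P(\dom)\le KD+\nrm{\cN\tau}+\nrm{\cJ\cM\tau}.
\end{equation}
Both $\cM\tau$ and $\cN\tau$ vanish outside $B_3$. In particular, $\nrm{\cN\tau}^2\le K\nrm{\tau}^2\le K/\eps$. Moreover, $\cM\tau(x)=2^{n-p}\int\tau(z)\rho(2z-x)\,dz$, so $|\cM\tau|\le K\sqrt A$ by~\eqref{weak}.

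\step{Step 4: segments passing near the hole.}
Let $E$ be the set of pairs $(x,y)\in\Om\times\Om$ for which the segment $[x,y]$ meets $B_3$. Let $q(x)\in[0,1]$ be the proportion of points $y\in\Om$ with $(x,y)\in E$. The definition of $\cJ$ gives $|\cJ\cM\tau|\le K\sqrt A\,q$, and so
\[
\nrm{\cJ\cM\tau}^2\le KA\int_\Om q=KA\,\frac{|E|}{|\Om|}.
\]
We claim that $|E|\le K\ell|\Om|$. By symmetry, it is enough to consider the pairs with $(1-t)x+ty\in B_3$ for some $t\le\frac12$. For such a pair, $x=z-\kappa y$ with $z\in B_6$ and $\kappa\in[0,1]$. Both $\kappa y/7$ and $-\kappa y/7=\frac17x+\frac67(-z/6)$ belong to $\Om$, so $\kappa|y|\le7\ell$. For fixed $y\ne0$, the point $x$ thus lies within distance $6$ of the segment $[0,-7\ell y/|y|]$. That region has volume at most $K\ell$, which proves the claim.

Consequently,
\[
\nrm{\cJ\cM\tau}^2\le K\ell A=K\Big(\frac1\eps+\frac\ell{\sqrt\eps}\Big)\le K\Big(\frac1\eps+D^2\Big),
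\]
and~\eqref{split} completes the proof.\qed

\section{Construction of annular domains attaining the bounds}\label{sec:examples}

We bound primitives from below by means of their periods. For any number of holes, $\dom$ has the homotopy type of a wedge of $(n-1)$-spheres, so its reduced homology vanishes in degree $p-1\le n-2$. Therefore, for smooth $(p-1)$-forms $\theta,\theta'$ on $\dom$,
\begin{equation}\label{period}
d\theta=d\theta'\quad\Longrightarrow\quad\int_Z\theta=\int_Z\theta'
\end{equation}
whenever $Z\subset\dom$ is the oriented boundary of a $p$-dimensional disc or box in $\RR^n$.

\head{Proof of Theorem~\ref{thm:sharp}.}
By scaling we take $h=1$, so that $L\ge1$. First let $\Om=B_{10L}$, and let the hole be a unit ball at distance $r$ from $\pa\Om$. Then $B_L\subset\dom$. Rescale a fixed $p$-form $\xi\in C_c^\infty(B_1)$ with $\delta\xi\ne0$ to $B_L$. The form $\delta\xi$ is orthogonal to all closed forms, so it is the least primitive of $d\delta\xi$. By~\eqref{var}, $\ex{p}\le KL^{-2}$.

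This example suffices whenever $L^{-2}$ is at most a constant times the second term of the minimum, and in particular when $r\ge1$. It remains to construct, for $r<1$, a domain with $\ex{p}\le Kr/G_p(L)$ and a domain with a round hole and $\ex{p}\le Kr$.

Write $x=(y,z)\in\RR^p\times\RR^{n-p}$ and $W\df\{y:|y|<\frac18,\ y_1<0\}$. Suppose that, for some $\Lambda\ge1$,
\begin{equation}\label{shape}
|\dom\cap\{y\in W\}|\le Kr\qquad\text{and}\qquad\{2\le|y|\le4\Lambda,\ |z|\le\tfrac14\}\subset\dom.
\end{equation}
Fix $f\in C_c^\infty(W)$ with integral $1$. The form $\om\df f(y)\,dy_1\wedge\dots\wedge dy_p$ is exact on $\RR^n$, and $\nrm{\om}_\dom^2\le Kr$. Let $\theta$ be its least primitive on $\dom$. By~\eqref{period} and Stokes' theorem, $\theta$ has integral $1$ over each sphere $\{|y|=\rho\}\times\{z\}$ with $2\le\rho\le4\Lambda$ and $|z|\le\frac14$. The Cauchy--Schwarz inequality on these spheres gives
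\[
\nrm{\theta}^2\ge c\int_2^{4\Lambda}\rho^{1-p}\,d\rho\ge c\,G_p(\Lambda).
\]
Thus~\eqref{shape} implies $\ex{p}(\dom)\le Kr/G_p(\Lambda)$. The conditions~\eqref{shape} persist when $\Om$ and $H$ are replaced by sufficiently close smooth convex sets, so the sets below need not be smooth.

For part (1), take
\[
H=\{|y|\le1,\ |z|\le1\},\qquad\Om=\{|y|<5L,\ |z|<1+r\},
\]
a higher-dimensional version of the nested rectangles of~\cite{CS20}. Here~\eqref{shape} holds with $\Lambda=L$.

For part (2), we modify the example of \cite[Section~4]{CN25}. Take $H=\overline B_1$, and let $\Om$ be the interior of the convex hull of $B_{1+r}$, the disc $\{|y|\le8,\ z=0\}$ and the point $(8L,0,\dots,0)$. At every point of $\pa B_{1+r}$ with $y\in W$, the supporting half-space of $B_{1+r}$ also contains the disc and the extra point. So $\Om$ coincides with $B_{1+r}$ over $W$. Moreover, $\Om\supset\{|y|/8+|z|<1\}$. Hence~\eqref{shape} holds with $\Lambda=1$.

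In all three examples, $D\asymp L$, $D_h\asymp1$ and $R_c\asymp r$.\qed

\section{Lower bounds for convex domains with several holes}\label{sec:many}

The collars of the holes of any width $\eps\le R_c$ are disjoint and contained in $\dom$. The first two parts of Theorem~\ref{thm:many} follow by filling all the holes at once. In both proofs, $\om$ is a first exact eigenform of $\dom$ with $\nrm{\om}=1$.

\head{Proof of Theorem~\ref{thm:many}(1).}
Apply Lemma~\ref{lem:ball} to each hole with $\eps=R_c$. The constant in that lemma decreases with $R$; let $\lambda$ be its value at $R=R_h$. We obtain a closed extension of $\om$ to $\Om$ with squared norm at most $1/\lambda$. Restricting its least primitive to $\dom$ gives $P(\dom)^2\le P(\Om)^2/\lambda$. The second inequality follows from $\lambda\ge R_c/(nD)$ and Lemma~\ref{lem:J}.\qed

\head{Proof of Theorem~\ref{thm:many}(2).}
Let $s=\eps=\min\{R_c,D_h\}$. Let $S_j$ be the collar of $H_j$ of width $\eps$, and let $\tau_j$ be given by Lemma~\ref{lem:fill}. Choose cutoffs $\chi_j\in C_c^\infty(S_j\cup H_j)$, equal to $1$ near $H_j$, with $|\nabla\chi_j|\le K/\eps$. Their supports are disjoint, so $\sum_j\nrm{\chi_j\psi}_{1,\eps}^2\le K\nrm{\psi}_{1,\eps}^2$ for every test form $\psi$. We also have $\tau_j=\chi_j\tau_j$ and $d\tau_j=\chi_j\,d\tau_j$. By the Cauchy--Schwarz inequality, $\tau\df\sum_j\tau_j$ therefore satisfies
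\[
D_h^{-1}\nrm{\tau}_{-1,\eps}+\nrm{d\tau}_{-1,\eps}\le K\Big(\sum_j\nrm{\om}_{S_j}^2\Big)^{1/2}\le K.
\]
Since $\om+\tau$ is closed in $\Om$, Lemma~\ref{lem:solve} gives $P(\dom)\le KDD_h/\eps$.\qed

\medskip
For functions, the exponent is improved by a different argument. In each plane section, we join a given point to the outer boundary by a path that is monotone in a random direction. Random paths are a standard means of bounding effective resistances~\cite{LP16}, and monotone paths between convex cells are studied in~\cite{DRT13}. The estimate that we need is~\eqref{overlap} below.

\head{Proof of Theorem~\ref{thm:many}(3).}
\step{Step 1: normalisation.}
Scale so that $D=1$. The affine map that sends the John ellipsoid of $\Om$ to $B_1$ does not decrease distances. It therefore does not decrease $R_c$, and it does not increase the Rayleigh quotient of any function. So we may assume that $B_1\subset\Om\subset B_n$. Given $u\in C^\infty(\overline\dom)$, we must show that $\nrm{u}^2\le KR_c^{-1}\nrm{\nabla u}^2$ after a suitable constant has been subtracted from $u$.

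Put $r\df R_c/(8n+8)<\frac18$. Every $x\in\dom$ belongs to a convex set $W_x\subset\dom\cap B(x,R_c/2)$ that contains a ball of radius $4r$. Indeed, if $B(x,R_c/2)$ meets a hole, then it lies in $\Om$ and meets no other hole, and we take the half of this ball that faces away from the hole. Otherwise we take $W_x=\Om\cap B(x,R_c/2)$, which contains $x+4r(B_1-x)$.

\step{Step 2: averaging.}
Let $H_j'$ be the open $r$-neighbourhood of $H_j$. Choose a smooth convex body $\Om'$ with
\[
\{x\in\Om:\dist(x,\pa\Om)\ge2r\}\subset\Om'\subset\{x\in\Om:\dist(x,\pa\Om)\ge r\},
\]
and set $\Sigma\df\pa\Om'$ and $X\df\Om'\setminus\bigcup_jH_j'$. The convex hypersurfaces $\Sigma$ and $\pa H_j'$ lie in $X$ and are more than $2r$ apart from one another. For $x\in X$, let $\bar u(x)$ be the mean of $u$ over $B(x,r)\subset\dom$. Then
\begin{equation}\label{mean}
|\nabla\bar u(x)|^2\le Kr^{-n}\int_{B(x,r)}|\nabla u|^2.
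\end{equation}
By convexity, $\Sigma$ has area at most $Kr^{n-1}$ in each ball of radius $r$. Hence $\int_\Sigma|\nabla\bar u|^2\le Kr^{-1}\nrm{\nabla u}^2$. Since $B_{1/2}\subset\Om'\subset B_n$, the radial projection $\Sigma\to\Snm$ is bi-Lipschitz with constant $K$. By the Poincar\'e inequality on $\Snm$, we can subtract a constant from $u$ so that
\begin{equation}\label{onSigma}
\int_\Sigma\bar u^2\le Kr^{-1}\nrm{\nabla u}^2.
\end{equation}

\step{Step 3: plane sections.}
For $z\in\RR^{n-2}$, let $\Pi_z\df\RR^2\times\{z\}$ and
\[
E(z)\df r^{2-n}\int_{\dom\cap\{\dist(\cdot,\Pi_z)<r\}}|\nabla u|^2,\qquad\text{so that}\qquad\int E(z)\,dz\le K\nrm{\nabla u}^2.
\]
When $n=2$, there is a single plane and no integration in $z$. Suppose that $\gamma\subset X\cap\Pi_z$ is a union of arcs having length at most $2\pi r$ in each ball of radius $r$. Then~\eqref{mean} and Fubini's theorem give
\begin{equation}\label{curve}
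\int_\gamma|\nabla\bar u|^2\le KE(z)/r.
\end{equation}
Fix a plane $\Pi_z$ that meets the interior of $\Om'$. The non-empty sets $O_j\df H_j'\cap\Pi_z$ are smooth convex planar domains. By convexity and separation, \eqref{curve} applies to $\Gamma\df\bigcup_j\pa O_j$ and to the closed curve $\Sigma_z\df\Sigma\cap\Pi_z$.

Fix $x\in X\cap\Pi_z$. For each unit vector $e\in\RR^2$, we define a path $\gamma_e$ in $X\cap\Pi_z$ from $x$ to $\Sigma_z$. The path moves in the direction $e$ until it is about to enter some $O_j$. It then follows $\pa O_j$ with unit tangent $\mathbf t$ satisfying $\mathbf t\cdot e\ge0$, going anticlockwise if both orientations qualify. By convexity, $\mathbf t$ turns monotonically towards $e$. As soon as $\mathbf t=e$, the path leaves along the tangent line, and the rule is repeated. The height $w\mapsto e\cdot w$ is non-decreasing along $\gamma_e$, and it increases by more than $2r$ between consecutive arcs. So $\gamma_e$ is simple and reaches $\Sigma_z$ after finitely many steps, having gained a height of at most $2n$. The construction is Borel in $e$.

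The straight pieces of $\gamma_e$ have non-overlapping projections onto $\RR e$. Their total length is thus at most $2n$, and their length in any ball of radius $r$ is at most $2r$. By~\eqref{curve}, the integral of $|\nabla\bar u|$ over them is at most $K\sqrt{E(z)/r}$.

To treat the arcs, choose $e$ uniformly at random. For $w\in\Gamma$, let $q(w)$ be the probability that $w$ lies on an arc of $\gamma_e$. For every unit vector $\mathbf t$ and every Borel set $A\subset\mathbb S^1$, we have $\int_A|e\cdot\mathbf t|\,de\ge c|A|^2$. By Fubini's theorem,
\begin{equation}\label{overlap}
\int_\Gamma q^2\le K\int_{\mathbb S^1}\Big(\int_{\text{arcs of }\gamma_e}e\cdot\mathbf t\,ds\Big)de\le K,
\end{equation}
because the inner integral is at most the height gained by $\gamma_e$. The expected integral of $|\nabla\bar u|$ over the arcs is $\int_\Gamma q\,|\nabla\bar u|$, which is at most $K\sqrt{E(z)/r}$ by~\eqref{curve} and~\eqref{overlap}. The same bound holds for $\int_{\Sigma_z}|\nabla\bar u|$, since $\Sigma_z$ has length at most $2\pi n$. Altogether,
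\[
|\bar u(x)-\bar u(w)|^2\le KE(z)/r\qquad\text{for all }x\in X\cap\Pi_z\text{ and }w\in\Sigma_z.
\]
The area enclosed by $\Sigma_z$ is at most $K$ times its length, so
\[
\int_{X\cap\Pi_z}\bar u^2\le KE(z)/r+K\int_{\Sigma_z}\bar u^2.
\]
We integrate in $z$, and use the coarea formula on $\Sigma$ together with~\eqref{onSigma}. This yields
\begin{equation}\label{onX}
\nrm{\bar u}_X^2\le Kr^{-1}\nrm{\nabla u}^2.
\end{equation}

\step{Step 4: return to $\dom$.}
Let $x\in\dom$, and let $B(x',4r)\subset W_x$. Each $w\in B(x',r)$ lies in $X$. The potential estimate on convex sets \cite[Lemma~7.16]{GT01} gives
\[
|u(x)-\bar u(w)|\le K\int_{W_x}|x-y|^{1-n}|\nabla u(y)|\,dy.
\]
Averaging over $w$, we find
\[
|u(x)|\le Kr^{-n}\int_{X\cap B(x,R_c)}|\bar u|+K\int_{\dom\cap B(x,R_c)}|x-y|^{1-n}|\nabla u(y)|\,dy.
\]
By Young's convolution inequality and~\eqref{onX},
\[
\nrm{u}\le K\nrm{\bar u}_X+KR_c\nrm{\nabla u}\le KR_c^{-1/2}\nrm{\nabla u}.
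\]
This is the required inequality.\qed

\medskip
Finally, we show that in higher degrees a stack of thin parallel plates produces the exponent $2$.

\head{Proof of Theorem~\ref{thm:sharpmany}.}
For $j\in\{p,\dots,n\}$, let
\[
I_j\df\eps\Big(\mathbb Z+\Big[\frac jn,\frac jn+\frac1{2n}\Big]\Big).
\]
The intervals that make up these sets are at mutual distance at least $\eps/(2n)$. For each $j$, each sign, and each component $J$ of $I_j$ that meets $[-2,2]$, consider the box
\[
\{x\in\RR^n:\ x_1\in J,\ \ 1\le\pm x_j\le2,\ \ |x_i|\le2\text{ for }i\ne1,j\}.
\]
Note that $j\ne1$, because $p\ge2$. Enlarge each box by at most $\eps/(8n)$ to a smooth convex body, and let $\dom$ be the complement of these bodies in $B_{10n}$. Then $D\asymp1$ and $R_c\asymp\eps$.

Fix a non-negative $\kappa\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and let $f(x)\df\prod_{i=1}^n\kappa(x_i)$. Choose smooth $\eps$-periodic functions $w_j$ with $|w_j|\le\eps$ and $w_j'=1$ outside $I_j$. With $\beta\df dx_2\wedge\dots\wedge dx_{p-1}$, understood as $1$ when $p=2$, set
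\[
\theta\df\Big(f\,dx_1+\sum_{j=p}^nw_j(x_1)\,\pa_jf\,dx_j\Big)\wedge\beta.
\]
Then
\[
d\theta=\sum_{j=p}^n\Big(\big(w_j'(x_1)-1\big)\,\pa_jf\,dx_1+w_j(x_1)\,d(\pa_jf)\Big)\wedge dx_j\wedge\beta.
\]
The function $(w_j'(x_1)-1)\,\pa_jf$ vanishes outside the boxes, so $\nrm{d\theta}_\dom\le K\eps$.

For $v\in[-\frac12,\frac12]^n$, let $Z_v$ be the boundary of the $p$-dimensional box $v+[-3,3]^{p-1}\times[0,3]\times\{0\}$. On the face $x_p=v_p$, we have $|x_j|\le\frac12$ for all $j\ge p$. This face therefore avoids the holes, and on it
\[
\theta=\kappa(x_1)\cdots\kappa(x_{p-1})\,dx_1\wedge\dots\wedge dx_{p-1}.
\]
On every other face, some coordinate has modulus at least $\frac52$, so that face avoids both the holes and the support of $\theta$. Hence $Z_v\subset\dom$ and $|\int_{Z_v}\theta|\ge1$.

By~\eqref{period}, the least primitive $\theta'$ of $d\theta$ on $\dom$ satisfies $\int_{Z_v}|\theta'|\ge1$. Integrating over $v$ gives $\int_\dom|\theta'|\ge c$, and so $\nrm{\theta'}\ge c$. It now follows from~\eqref{var} that $\ex{p}(\dom)\le K\eps^2$.\qed

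\end{document}
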